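# The reach of the parity map in shallow and deep bosonic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brádler and Wallner showed that the photon-number parities of a single-loop boson sampler, run in four configurations, cover all $M$-bit strings. We strengthen this from possibility to certainty. One configuration with $M$ photons and $M$ beam splitters, both minimal, outputs any prescribed string with probability one. We also count the detection patterns behind each string at every depth, a question they left open.

We then prove a converse for all interferometers with single-photon inputs, whatever their depth and number of ancillas. Two sets of output strings at Hamming distance much larger than $M^{2/3}$ cannot both be likely, and the covariances of each bit with all the others have a bounded absolute sum. The main tool is a Poincaré inequality for lossy boson sampling whose constant depends only on the loss. On dense spin glasses, a classical rounding of the circuit's single-mode averages therefore matches the best sample of a variational bosonic solver, up to a vanishing relative error.

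## 1. Introduction

A boson sampler sends single photons through a linear interferometer and counts them at the output [2]. Brádler and Wallner [1] turned it into a variational solver for binary optimization by reading the parity of each count as a bit. Their main theorem states that no bit string is left out, even for the first slice of the Reck mesh [3], which is a single time-bin loop. The theorem concerns only the support of the output. It does not say how much probability a string can receive, or what deeper circuits add.

Later work approached these questions from several sides. Novák et al. [4] extended the lattice-path description of the support to general loop systems. Makarovskiy et al. [5] replaced the four runs by one with fewer photons, but obtain coverage from trainable classical bit flips rather than from the optics. Kurkin et al. [6] observed that support and parameter counts prevent a bare sampler from producing all distributions. They restored universality with exponentially many modes and a global decoding map.

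For Haar-random interferometers, parity probabilities are hard to estimate [7], while constant loss allows classical sampling in the dilute regime [8]. Trained circuits, however, need not resemble random ones. The classical sampler of [9] matches low-order moments of a trained model to a fixed average accuracy, which is too coarse to control a spin-glass energy.

Here we show that one loop already produces every string with certainty, and that no depth produces a mixture of distant strings. The second statement is a concentration inequality. Such inequalities are known for determinantal measures, which describe free fermions [10]. They are also known for shallow qubit circuits [11, 12], with constants that grow with the depth. We borrow from [12] the idea of limiting a variational algorithm through a Poincaré inequality, and from [13, 14] the use of commutators with field operators as gradients. To our knowledge, no concentration inequality of this kind was known for the output of an arbitrary boson sampler.

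Section 2 states four results, applies them to the solver and lists their limitations. Section 3 contains the proofs.

## 2. What a boson sampler can and cannot reach

### 2.1. The setup

A *circuit* consists of a unitary $U$ on $N\ge M$ modes, with one photon in each input mode of a set $I$ and vacuum elsewhere. We put $n=|I|$ and write $\mathbf n=(n_1,\dots,n_N)$ for the detection pattern.

The first $M$ output modes are read and the others are discarded. Bit $b_i$ of the output string $\mathbf b$ is a fixed function of $n_i$. The main examples are the parity map $\wp_0$, with $b_i=n_i\bmod 2$, and the threshold map, with $b_i=\min(n_i,1)$. We write $p$ for the law of $\mathbf b$ and $|\mathbf b|$ for its Hamming weight.

There is no feedforward or postselection, and $N$ and $n$ are unrestricted. Photon loss is included, since it is a coupling to discarded modes. We say that a circuit is run at *transmission* $\eta$ if, in addition, each input photon is kept independently with probability $\eta$.

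### 2.2. Mapping to the qubit basis with certainty

**Result 1.** *(a) Send $M$ single photons through one initially empty loop, read the $M$ outputs with $\wp_0$, and discard what remains in the loop. For every $\mathbf b\in\{0,1\}^M$, an explicit setting of the $M$ beam splitters gives $p(\mathbf b)=1$.*

*(b) No fixed mesh with a fixed input reaches all strings under $\wp_0$ with fewer photons or fewer beam splitters, even with small probability.*

*(c) The $M$-mode single-loop circuit of [1], with $n\in\{M-1,M\}$, produces with certainty any string with $|\mathbf b|\equiv n\pmod 2$.*

Hence, for any cost function, the minimum of the mean cost over single-loop settings equals the true optimum. Extra depth cannot lower it, and the complemented parity map of [1] is not needed. In a six-variable example of [1], one loop stopped at energy $-7.30$ while two loops found the optimum $-7.92$. By (c), that gap came from the training and not from the expressivity of the ansatz.

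We can also count preimages. Let $\mathcal C_d(M,n)$ be the Catalan Hilbert space of the first $d$ Reck slices, with $n\in\{M-1,M\}$ and the empty input, if any, placed first. In the lattice-path description of [1, 4], its basis consists of the $n$-photon patterns satisfying

$$n_1+\dots+n_i\le i+d'\quad(1\le i<M),\qquad d'=d-(M-n).\tag{1}$$

**Result 2.** *The string $\mathbf b$ has a preimage under $\wp_0$ in this basis if and only if $r=(n-|\mathbf b|)/2$ is a nonnegative integer. In that case, let $z_i$ be the number of zeros among $b_1,\dots,b_i$, and put*

$$\mu_i=\min\{r,\lfloor (z_i+d')/2\rfloor\}.$$

*The preimages are in bijection with Young's lattice $Y_\mu$, and their number is*

$$\det\left[\binom{\mu_i+1}{j-i+1}\right]_{i,j=1}^{M-1}.\tag{2}$$

This count was obtained in [1] only at full depth.

### 2.3. Limits of increasing the circuit depth

Let $D_if(\mathbf n)=f(\mathbf n+\mathbf e_i)-f(\mathbf n)$ be the change in $f$ when a photon is added to mode $i$.

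**Result 3.** *(a) For every circuit run at transmission $0<\eta<1$ and every real function $f$ of the detection pattern,*

$$\operatorname{Var}f\le\frac{\eta}{1-\eta}\sum_{i=1}^N\mathbb E\big[(n_i+1)(D_if)^2\big].\tag{3}$$

*(b) For every circuit, lossless or not, and all sets $A,B\subseteq\{0,1\}^M$ at Hamming distance at least $t>0$,*

$$\min\{p(A),p(B)\}\le 4\cdot2^{-t^{3/2}/(84M)}.\tag{4}$$

Neither constant depends on $U$, $N$ or $n$. Call $f(\mathbf b)$ *Lipschitz* if flipping one bit changes it by at most one. By (4), such a function fluctuates by $O(M^{2/3})$. At transmission $\eta$, (3) and the bound (9) below give $\operatorname{Var}f\le 2M/(1-\eta)$. Independent bits show that this order in $M$ is optimal.

Consider the GHZ distribution, which puts weight $1/2$ on each of $0^M$ and $1^M$. By (4), every circuit is at total variation distance at least $\frac12-4\cdot 2^{-\sqrt M/84}$ from it. A single loop attains $\frac12$ by Result 1. Thus ancillas, however numerous, do not give universality under a mode-by-mode readout. Parameter counting cannot show this, because the number of parameters is unbounded.

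### 2.4. Application to the variational bosonic solver

Write $s_i=(-1)^{b_i}$ and express a quadratic binary optimization (QUBO) problem as

$$H(\mathbf s)=\tfrac12\mathbf s^\top J\mathbf s+\mathbf h^\top\mathbf s,$$

with $J$ symmetric and zero on the diagonal. Put $\Lambda=\|J\|_{\rm op}+\|\mathbf h\|_2/\sqrt M$.

Given a circuit, compute the mean spins $\mathbf m=\mathbb E\mathbf s$. Then move the coordinates of $\mathbf m$ one at a time to whichever of $\pm1$ gives the lower value of $H$, and call the outcome $\mathbf s^*$. This classical procedure takes $O(Mn^2+M^2)$ arithmetic operations.

**Result 4.** *There is an absolute constant $C$ such that every circuit with parity or threshold readout satisfies*

$$\sum_{j\ne i}|\operatorname{Cov}(s_i,s_j)|\le C\qquad\text{for all }i.\tag{5}$$

*Moreover, for $0<\delta<1$, a sample $\mathbf s$ satisfies, with probability at least $1-\delta$,*

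$$H(\mathbf s)\ge H(\mathbf s^*)-C\Big[M\max_{i,j}|J_{ij}|+\Lambda M^{5/6}\log^{1/3}(2/\delta)\Big].\tag{6}$$

*Both statements remain true if independent random bit flips follow the readout, as in [5].*

Take the Sherrington–Kirkpatrick model, with independent uniform signs $J_{ij}=\pm M^{-1/2}$ and $\mathbf h=0$. With high probability $\Lambda=O(1)$ and the ground energy is of order $-M$. Suppose a solver draws $N_s$ samples in total, from circuits that it may choose adaptively.

Apply (6) to each draw with $\delta=1/(MN_s)$. With probability at least $1-1/M$, the best sample beats the best rounding $\mathbf s^*$ of the visited circuits by at most

$$O\big(M^{5/6}\log^{1/3}(MN_s)\big).$$

This is $o(M)$ whenever $\log N_s=o(\sqrt M)$.

The mean energy and its gradient are also computable in polynomial time (Section 3.3). A solver trained on exact mean energies can therefore be replaced on these instances by a classical algorithm, with vanishing relative error. This holds at any depth, including depths at which sampling may be classically hard.

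### 2.5. Limitations and open questions

Result 1 assumes ideal photons. It shows that an optimal setting exists, but does not help to find one.

The constants in (4)–(6) are large, so these bounds describe scaling and do not constrain devices with a few tens of modes. We do not know whether $M^{2/3}$ can be lowered to $M^{1/2}$ for all Lipschitz functions of a lossless circuit. For linear functions of parity or threshold bits it can, by (5).

For sparse problems with couplings of order one, the first error term in (6) is comparable to the energy, and an advantage is not excluded. Squeezed inputs and feedforward are outside our model.

## 3. Technical details

### 3.1. One loop and the Hong–Ou–Mandel effect

At step $i$, a fresh photon meets the loop mode at a beam splitter. One output goes to detector $i$ and the other stays in the loop. We use three settings:

- *Pass* sends the fresh photon to the detector and leaves the loop alone.
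- *Swap* sends the loop content to the detector and stores the fresh photon.
- *Mix* is a balanced beam splitter.

Call the loop *even* if it holds an even number of photons in every Fock component of the state. Call it *single* if it holds exactly one in every component. Choose the settings as follows.

| Target $b_i$ | Loop before | Setting | Count at detector $i$ | Loop after |
|---|---|---|---|---|
| 1 | even or single | pass | 1 | unchanged |
| 0 | even | swap | even | single |
| 0 | single | mix | 0 or 2 | even |

The last row is the Hong–Ou–Mandel effect [15], $|1,1\rangle\mapsto(|2,0\rangle-|0,2\rangle)/\sqrt2$. The empty loop is even. By induction, the loop is always even or single, and each detector has the prescribed parity. The loop changes type exactly at the zeros of $\mathbf b$, so all settings are fixed in advance. This proves Result 1(a).

For (b), the string $1^M$ needs $M$ photons. Next, form the graph whose vertices are the modes and whose edges are the beam splitters. Each connected component conserves its photon number. If all its modes were read, the sum of its bits would have a fixed parity and some strings would be missed. A component with $c$ read modes therefore has at least $c+1$ vertices, and so at least $c$ edges. Summing over components gives at least $M$ beam splitters.

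In the circuit of (c), the first input mode is the initial loop content, which is single for $n=M$ and even for $n=M-1$. The final loop content goes to detector $M$. The table fixes $b_1,\dots,b_{M-1}$, and photon-number conservation fixes $b_M$. ∎

**Example 1.** For $\mathbf b=0101$, the settings in (a) are swap, pass, mix, pass. The detectors show $(0,1,2,1)$ or $(0,1,0,1)$, each with probability $1/2$. Both patterns have parity $0101$.

### 3.2. Preimages as Young's lattices

A pattern has parity $\mathbf b$ exactly when $n_i=b_i+2k_i$ with integers $k_i\ge0$. Put $\lambda_i=k_1+\dots+k_i$. The total photon number forces $\lambda_M=r$. Since $b_1+\dots+b_i=i-z_i$, condition (1) becomes $2\lambda_i\le z_i+d'$. The preimages thus correspond to the sequences

$$0\le\lambda_1\le\dots\le\lambda_{M-1},\qquad\lambda_i\le\mu_i.$$

The sequence $\mu$ is nonnegative and nondecreasing, so these are the elements of $Y_\mu$, and there is at least one. Kreweras' formula [16] states that the number of such sequences is the determinant (2). ∎

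**Example 2.** In $\mathcal C_1(4,4)$, the string $0000$ has $\mu=(1,1,2)$ and 7 preimages. The strings $0011$, $0101$ and $0110$ have 4 each, $1001$ and $1010$ have 3 each, $1100$ has 2, and $1111$ has 1. The total is 28, the dimension found in [1].

### 3.3. A generating function

Let $a_i^\dagger$ create a photon in output mode $i$, and put $c_k^\dagger=\sum_iU_{ik}a_i^\dagger$. The output state for photons in the input set $T$ is $\psi_T=\prod_{k\in T}c_k^\dagger|0\rangle$.

The overlap of two states created from the vacuum by products of creation operators is the permanent of the single-photon overlaps. Hence, for $\tau=\operatorname{diag}(\tau_i)$ with $\tau_i\geq0$,

$$\mathbb E\prod_i(1\pm\tau_i)^{n_i}=\operatorname{per}(1\pm U^\dagger\tau U)_{I,I}=\sum_{W\subseteq I}(\pm1)^{|W|}\operatorname{per}(U^\dagger\tau U)_{W,W}.\tag{7}$$

Let $g_i$ be independent standard complex Gaussians and $\xi_k=\sum_i\sqrt{\tau_i}\,g_iU_{ik}$. By Wick's formula, the last permanent equals $\mathbb E\prod_{k\in W}|\xi_k|^2$. This gives the standard representation

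$$\mathbb E\prod_i(1\pm\tau_i)^{n_i}=\mathbb E\prod_{k\in I}\big(1\pm|\xi_k|^2\big).\tag{8}$$

We use three consequences.

First, transmission $\eta$ replaces each factor on the right by $1\pm\eta|\xi_k|^2$, so it replaces $\tau$ by $\eta\tau$. Keeping each *detected* photon with probability $\eta$ does the same on the left. The two operations therefore give the same law.

Second, let $K=n_1+\dots+n_M$. Take $\tau_i=z$ on the read modes and zero elsewhere. Unitarity gives $\sum_k|\xi_k|^2\le z\sum_{i\le M}|g_i|^2$. Using $1+x\le e^x$, we obtain

$$\mathbb E(1+z)^K\le(1-z)^{-M}\quad(0\le z<1),\qquad\text{and so}\quad\mathbb EK\le M.\tag{9}$$

Loss only decreases $K$, so (9) holds at any transmission.

Third, let $Y_i=(1-\gamma)^{n_i}$, with $0^0=1$. The parity spin is $Y_i$ with $\gamma=2$, and the threshold spin is $2Y_i-1$ with $\gamma=1$. From (8),

$$\mathbb EY_i=\sum_{\ell=0}^n(-\gamma)^\ell\,\ell!\;e_\ell\big(|U_{ik}|^2:k\in I\big),$$

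where the elementary symmetric polynomials $e_\ell$ cost $O(n^2)$ operations in total. Likewise, $\mathbb EY_iY_j$ is a Gaussian integral of a polynomial of degree at most $2n$ in four real variables. Expanding it gives $\mathbb EH$ and its derivatives in polynomial time. This is a case of the known tractability of permanents of the identity plus a matrix of bounded rank [17].

### 3.4. The Poincaré inequality

At transmission $\eta$ the state is $\psi_T$, where $T$ contains each element of $I$ independently with probability $\eta$. Let $F$ be the operator that multiplies $|\mathbf n\rangle$ by $f(\mathbf n)$. Define

$$\bar f(T)=\langle\psi_T|F|\psi_T\rangle,\qquad V(T)=\|F\psi_T\|^2-\bar f(T)^2.$$

Then $\operatorname{Var}f=\mathbb EV(T)+\operatorname{Var}\bar f(T)$, and we bound the two terms in turn.

The quantity $V(T)$ is the squared norm of the part of $F\psi_T$ orthogonal to $\psi_T$. The vector $F\psi_T$ has exactly $|T|$ photons. In the Fock basis of the modes $c_k$, every $|T|$-photon basis state other than $\psi_T$ leaves some mode of $T$ empty. If $\Pi_k$ projects onto the vacuum of mode $c_k$, it follows that

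$$V(T)\le\sum_{k\in T}\|\Pi_kF\psi_T\|^2.$$

For $k\in I\setminus T$, the set $T+k=T\cup\{k\}$ is $\eta/(1-\eta)$ times as likely as $T$. Therefore

$$\mathbb EV(T)\le\frac{\eta}{1-\eta}\,\mathbb E\sum_{k\in I\setminus T}\|\Pi_kF\psi_{T+k}\|^2.\tag{10}$$

The Efron–Stein inequality for independent Bernoulli variables [18] gives

$$\operatorname{Var}\bar f\le\eta(1-\eta)\sum_{k\in I}\mathbb E\big(\bar f(T\cup\{k\})-\bar f(T\setminus\{k\})\big)^2=\eta\,\mathbb E\sum_{k\in I\setminus T}\big(\bar f(T+k)-\bar f(T)\big)^2.\tag{11}$$

The summands of (10) and (11) come from one vector. For $k\in I\setminus T$, put

$$v=[F,c_k^\dagger]\psi_T=F\psi_{T+k}-c_k^\dagger F\psi_T.$$

Since $\Pi_kc_k^\dagger=0$ and $c_k\psi_{T+k}=\psi_T$, we have

$$\Pi_kv=\Pi_kF\psi_{T+k},\qquad\langle\psi_{T+k}|v\rangle=\bar f(T+k)-\bar f(T).$$

The unit vector $\psi_{T+k}$ is orthogonal to the range of $\Pi_k$, so the two summands add up to at most $\|v\|^2$. Adding (10) and (11), and extending the sum to all modes, yields

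$$\operatorname{Var}f\le\frac{\eta}{1-\eta}\,\mathbb E\sum_{k=1}^N\big\|[F,c_k^\dagger]\psi_T\big\|^2=\frac{\eta}{1-\eta}\,\mathbb E\sum_{i=1}^N\big\|[F,a_i^\dagger]\psi_T\big\|^2.$$

The equality is the unitarity of $U$, and it is the reason the depth plays no role. Finally,

$$[F,a_i^\dagger]|\mathbf n\rangle=\sqrt{n_i+1}\,D_if(\mathbf n)\,|\mathbf n+\mathbf e_i\rangle,$$

which proves (3). ∎

### 3.5. Concentration with and without loss

#### With loss

Let $\eta=1-\varepsilon$ and $w=\sqrt{24M/\varepsilon}$. Let $f(\mathbf b)$ be Lipschitz, with median $f_0$. We claim that for $u>0$,

$$\Pr(f-f_0\ge u)\le2^{-M}+2^{1-u/(w+1)}.\tag{12}$$

We use the iteration of Gromov and Milman [19], with a cutoff to control the weights $n_i+1$ in (3). Define

$$\varphi(\mathbf n)=\max\{0,\min\{f-f_0,\,5M-K\}\}.$$

Then $\Pr(\varphi=0)\ge\frac12$ and $|D_i\varphi|\le1$. Also, $D_i\varphi=0$ unless $i\le M$ and $K<5M$.

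For $a\ge0$, put $\chi=\min\{1,(\varphi-a)_+/w\}$. We have $|D_i\chi|\le1/w$, and $D_i\chi$ vanishes unless $i\le M$, $K<5M$ and $\varphi>a-1$. When $K<5M$, the weights satisfy $\sum_{i\le M}(n_i+1)\le6M$. Thus (3) gives

$$\operatorname{Var}\chi\le\frac{6M}{\varepsilon w^2}\Pr(\varphi\ge a-1)=\tfrac14\Pr(\varphi\ge a-1).$$

On the other hand,

$$\operatorname{Var}\chi\ge\Pr(\chi=0)\Pr(\chi=1)\ge\tfrac12\Pr(\varphi\ge a+w).$$

The tail of $\varphi$ therefore at least halves over each interval of length $w+1$, so $\Pr(\varphi\ge u)\le2^{1-u/(w+1)}$.

Since $f-f_0\le M$, we have $\varphi=(f-f_0)_+$ whenever $K\le4M$. By (9) with $z=\frac12$,

$$\Pr(K>4M)\le(32/81)^M\le2^{-M}.$$

This proves (12).

#### Without loss

Now take any circuit. We may assume that $A$ and $B$ are nonempty, so $t\le M$. We introduce loss as a tool of the proof, deleting each detected photon independently with probability

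$$\varepsilon=\frac{t}{16M}.$$

Let $\mathbf b'$ be the string read after the deletions, and let $L$ be the number of photons deleted from read modes. By Section 3.3, $\mathbf b'$ is distributed as the output at transmission $1-\varepsilon$. It differs from $\mathbf b$ in at most $L$ places. By (9),

$$\mathbb E2^L=\mathbb E(1+\varepsilon)^K\le(1-\varepsilon)^{-M}\le4^{\varepsilon M}=2^{t/8}.$$

Markov's inequality gives $\Pr(L\ge t/4)\le2^{-t/8}$.

Let $f$ be the Hamming distance to $A$, and let $f_0$ be a median of $f(\mathbf b')$. There are two cases.

- If $f_0\le t/2$, then $\mathbf b\in B$ and $L<t/4$ imply $f(\mathbf b')-f_0\ge t/4$.
- If $f_0>t/2$, then $\mathbf b\in A$ and $L<t/4$ imply $f_0-f(\mathbf b')\ge t/4$.

Applying (12) to $f$ or to $-f$ gives

$$\min\{p(A),p(B)\}\le2^{-t/8}+2^{-M}+2^{1-t/(4(w+1))}.$$

Here $w+1=\sqrt{384}\,M/\sqrt t+1\le21M/\sqrt t$. Both $t/8$ and $M$ exceed $t^{3/2}/(84M)$, so (4) follows. ∎

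### 3.6. Pair correlations and the energy

#### Pair correlations

Fix read modes $i\ne j$. For $k\in I$, put $u_k=U_{ik}$ and $v_k=U_{jk}$, and define

$$P_{ij}=\sum_{k\in I}u_k\bar v_k,\qquad Q_{ij}=\sum_{k\in I}|u_k|^2|v_k|^2.$$

The numbers $P_{ij}$ are entries of an orthogonal projector, so $\sum_j|P_{ij}|^2\le1$. Unitarity also gives $\sum_jQ_{ij}\le1$. For (5) it therefore suffices to prove, for $\gamma\in\{1,2\}$ and an absolute constant $C_0$, that

$$|\operatorname{Cov}(Y_i,Y_j)|\le C_0\big(|P_{ij}|^2+Q_{ij}\big).\tag{13}$$

Let $g_1,g_2$ be independent standard complex Gaussians and $R=|g_1|^2+|g_2|^2$. Set

$$x_k=\gamma|g_1u_k|^2,\qquad y_k=\gamma|g_2v_k|^2,\qquad\zeta_k=2\gamma\operatorname{Re}(g_1\bar g_2u_k\bar v_k).$$

For $0\le\theta\le1$, define

$$t_k=x_k+y_k+\theta\zeta_k,\qquad\alpha_k=1-t_k,\qquad G(\theta)=\prod_k\alpha_k.$$

By (8) and the independence of $g_1$ and $g_2$,

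$$\mathbb EY_iY_j=\mathbb EG(1),\qquad\mathbb EY_i\,\mathbb EY_j=\mathbb E\prod_k(1-x_k)(1-y_k).$$

Each $t_k$ is a convex combination of $x_k+y_k$ and $\gamma|g_1u_k+g_2v_k|^2$. The rows of $U$ are orthonormal, so $t_k\ge0$ and $\sum_kt_k\le2R$. Since $|1-x|\le e^{x/3}$ for all $x\ge0$, every subproduct of the $\alpha_k$ has modulus at most $e^{2R/3}$. Exchanging one factor at a time, the same inequality gives

$$\Big|G(0)-\prod_k(1-x_k)(1-y_k)\Big|\le e^{2R/3}\sum_kx_ky_k\le e^{2R/3}R^2Q_{ij}.\tag{14}$$

It remains to compare $G(1)$ with $G(0)$. The derivative $G'(0)$ is odd in $g_2$, so its mean vanishes. The second derivative is

$$G''=\sum_{k\ne l}\zeta_k\zeta_l\prod_{m\ne k,l}\alpha_m.$$

Put $Z=\sum_k\zeta_k$ and $\rho^2=\sum_k\zeta_k^2$. Multiplying each term by $(\alpha_k+t_k)(\alpha_l+t_l)=1$ and expanding gives

$$G''=(Z^2-\rho^2)\prod_m\alpha_m+2\sum_l(Z-\zeta_l)\zeta_lt_l\prod_{m\ne l}\alpha_m+\sum_{k\ne l}\zeta_k\zeta_lt_kt_l\prod_{m\ne k,l}\alpha_m.$$

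We have $|\zeta_k|\le\rho$, $|Z|\le2R|P_{ij}|$ and $\rho^2\le4R^2Q_{ij}$. Hence

$$|G''|\le e^{2R/3}(|Z|+\rho)^2(1+2R)^2\le8e^{2R/3}R^2(1+2R)^2\big(|P_{ij}|^2+Q_{ij}\big).$$

Taylor's formula and (14) now prove (13), with

$$C_0=\mathbb E\big[e^{2R/3}R^2\big(1+4(1+2R)^2\big)\big].$$

This is finite because $R$ has density $Re^{-R}$.

#### The energy

The function $H$ is affine in each coordinate, so $H(\mathbf s^*)\le H(\mathbf m)$. By (5),

$$|\mathbb EH-H(\mathbf m)|=\Big|\sum_{i<j}J_{ij}\operatorname{Cov}(s_i,s_j)\Big|=O\big(M\max_{i,j}|J_{ij}|\big).\tag{15}$$

Assume $\Lambda>0$, since otherwise $H=0$. If $\mathbf s$ and $\mathbf s'$ differ in $t$ places, then

$$|H(\mathbf s)-H(\mathbf s')|\le\Lambda\sqrt M\,\|\mathbf s-\mathbf s'\|_2=2\Lambda\sqrt{Mt}.$$

Let $H_0$ be a median of $H$. The sets $\{H\ge H_0\}$ and $\{H\le H_0-2\Lambda\sqrt{Mt}\}$ are at distance at least $t$. The first has probability at least $\frac12$, so the second has probability at most twice the right side of (4). The upper tail is treated in the same way. Taking $t=(Mx)^{2/3}$ gives

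$$\Pr\big(|H-H_0|\ge2\Lambda M^{5/6}x^{1/3}\big)\le16\cdot2^{-x/84}\qquad(x>0).$$

Integrating this tail shows that $|\mathbb EH-H_0|=O(\Lambda M^{5/6})$. Choosing $x=84\log_2(16/\delta)$ and using (15) proves (6).

#### Random bit flips

Suppose bit $i$ is flipped independently with probability $q_i$. The mean $m_i$ is multiplied by $1-2q_i$, and each covariance with $j\neq i$ by $(1-2q_i)(1-2q_j)$. Thus (5) persists.

Each coin can be realized by an extra photon on its own beam splitter, with one output read. The flipped string is then the bitwise sum of the two halves of a $2M$-bit circuit output. Under this map, sets at distance $t$ have preimages at distance at least $t$. Hence (4) holds with $2M$ in place of $M$, and (6) follows as before. This completes the proof of Result 4. ∎

## References

1. K. Brádler and H. Wallner, *Certain properties and applications of shallow bosonic circuits*, arXiv:2112.09766.
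2. S. Aaronson and A. Arkhipov, *The computational complexity of linear optics*, STOC 2011.
3. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. 73, 58 (1994).
4. S. Novák, D. D. Roberts, A. Makarovskiy, R. García-Patrón and W. R. Clements, *Boundaries for quantum advantage with single photons and loop-based time-bin interferometers*, arXiv:2411.16873.
5. A. Makarovskiy et al., *A binary optimisation algorithm for near-term photonic quantum processors*, arXiv:2510.08274.
6. A. Kurkin et al., *Universality of classically trainable, quantum-deployed boson-sampling generative models*, arXiv:2603.11014.
7. B. Go, H. Jeong and C. Oh, *Threshold and parity BosonSampling in the linear-mode regime*, arXiv:2608.24008.
8. B. Go and H. Jeong, *Polynomial-time classical simulation of BosonSampling under any constant-fraction photon loss*, arXiv:2610.27065. See also Y. Lim, *Boson sampling is fragile to loss*, arXiv:2611.01434.
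9. G. Crognaletti et al., *Train classically, deploy classically: spoofing quantum generative modeling?*, arXiv:2612.00529.
10. R. Pemantle and Y. Peres, *Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures*, Combin. Probab. Comput. 23, 140 (2014).
11. L. Eldar and A. W. Harrow, *Local Hamiltonians whose ground states are hard to approximate*, FOCS 2017.
12. G. De Palma, M. Marvian, C. Rouzé and D. Stilck França, *Limitations of variational quantum algorithms: a quantum optimal transport approach*, PRX Quantum 4, 010309 (2023).
13. R. König and C. Rouzé, *Limitations of local update recovery in stabilizer-GKP codes: a quantum optimal transport approach*, arXiv:2309.16241.
14. S. Beigi and H. Mehrabi, *Towards optimal convergence rates for the quantum central limit theorem*, arXiv:2310.09812.
15. C. K. Hong, Z. Y. Ou and L. Mandel, Phys. Rev. Lett. 59, 2044 (1987).
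16. G. Kreweras, *Sur une classe de problèmes de dénombrement liés au treillis des partitions des entiers*, Cahiers du B.U.R.O. 6 (1965). See also S. G. Mohanty, *Lattice Path Counting and Applications*, Academic Press (1979).
17. D. A. Ivanov and L. Gurvits, *Complexity of full counting statistics of free quantum particles in product states*, Phys. Rev. A 101, 012303 (2020).
18. B. Efron and C. Stein, Ann. Statist. 9, 586 (1981); J. M. Steele, Ann. Statist. 14, 753 (1986).
19. M. Gromov and V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105, 843 (1983).
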